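\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\renewcommand*{\thesubsection}{\thesection\alph{subsection}}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\cD}{\overline{\mathbb D}}
\newcommand{\U}{\mathcal U}
\newcommand{\bbx}{\mathcal B_1(X)}
\newcommand{\sote}{\texttt{SOT}$^*$}
\newcommand{\pss}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\var}{var}

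\begin{document}

\title{Local spectra of typical Banach space contractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Grivaux and Matheron proved that, for the Strong$^*$ Operator Topology, a typical contraction on $\ell_p$, $1<p<\infty$, has local spectrum $\cD$ at every non-zero vector. We show that on every Banach space whose dual is separable and has the approximation property, the local spectrum of a typical contraction at any non-zero vector contains a connected component of the spectrum. It follows that their theorem holds on such a space if and only if the contractions with $1$ in their spectrum are dense. The result on components fails without the approximation property. On $\ell_p$, $c_0$ and $L_p$ we prove more: for a typical $T$ and every $x\neq0$, the equation $(T-\mu)u=x$ is solvable only for a set of $\mu\in\D$ which is null for any prescribed Hausdorff measure.
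\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the size of the local spectra of a contraction which is typical in the sense of Baire Category.

\medskip
Throughout, $X$ is an infinite-dimensional complex Banach space with separable dual, and $\bbx$ is the set of operators on $X$ of norm at most $1$. This set always carries the Strong$^*$ Operator Topology (\sote), for which $T_n\to T$ means that $T_n\to T$ pointwise on $X$ and $T_n^*\to T^*$ pointwise on $X^*$. It is a Polish space. We say that \emph{a typical $T\in\bbx$} has some property if the contractions with this property form a comeager set.

\medskip
Typical Hilbert space contractions were studied by Eisner \cite{Ei}, by Eisner and M\'atrai \cite{EM}, and by Grivaux, Matheron and Menet \cite{GMM1}, who then turned to $\ell_p$-spaces in \cite{GMM2}. Our starting point is the theorem of Grivaux and Matheron \cite[Theorem 3.1]{GM}: \emph{if $1<p<\infty$, a typical $T\in\mathcal B_1(\ell_p)$ has local spectrum $\sigma_x(T)=\cD$ at every $x\neq0$.} Later work has compared the various operator topologies \cite{GMM3}, and has dealt with positive contractions \cite{Gi} and with dynamical properties \cite{LL}. We know of no earlier extension of the theorem on local spectra to other spaces. The case of $c_0$ is asked for in \cite[Question 6.1]{GM}.

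The proof in \cite{GM} uses reflexivity and, above all, the fact that a shift can be attached to any finite-dimensional strict contraction of $\ell_p$. A general space offers no such shift. The statement itself fails for an equivalent norm on $\ell_2$, because isolated eigenvalues may persist on an open set of contractions. We shall see that, under the approximation property, the components of the spectrum are the only obstruction, whatever the geometry of the space.

\medskip
We write $\D$ for the open unit disk, $\T$ for the unit circle and $B_X$ for the closed unit ball of $X$. The essential spectrum $\sigma_e(T)$ is the set of $\lambda$ such that $T-\lambda$ is not Fredholm. A set $K\subseteq\C$ is \emph{star-shaped} if $tK\subseteq K$ for $0\le t\le1$. For $x\in X$ and $y\in X^*$, the operator $u\mapsto\pss yu x$ is denoted by $x\otimes y$.

\section{Background and results}

\subsection{Local spectra}
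The \emph{local spectrum} $\sigma_x(T)$ is the complement of the set of $\lambda\in\C$ near which the equation $(T-\mu)f(\mu)=x$ has a holomorphic solution $f$. It is a compact subset of $\sigma(T)$. The operator $T$ has the \emph{Single Valued Extension Property} (SVEP) if $(T-\mu)f(\mu)=0$ has no non-zero holomorphic solution on any open set. This holds if and only if $\sigma_x(T)\neq\emptyset$ for all $x\neq0$, see \cite[Proposition 1.2.16]{LN}. An operator with countable spectrum has SVEP, whereas a surjective non-injective operator does not \cite{F}. For Fredholm theory we refer to \cite{Mu}.

\subsection{The approximation property}
The dual $X^*$ has the approximation property (AP) if, for example, $X$ has a shrinking basis, or $X$ is reflexive and has AP. This condition is insensitive to renorming. We use it only in the following form.

\begin{fact}\label{ap}
If $X^*$ has AP, there are finite rank contractions $P_n$ converging to $I$ in $\bbx$. Hence the finite rank operators of norm less than $1$ are dense in $\bbx$.
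\end{fact}

\begin{proof}
A separable dual with AP has the metric approximation property \cite[Theorem 1.e.15]{LT}. By local reflexivity, the approximating operators may be taken to be adjoints \cite[Section 3]{Ca}. So there are finite rank contractions $P_n$ with $P_n^*\to I$ pointwise. Then $P_nx\to x$ weakly for all $x$, and suitable convex combinations converge for \sote. Finally, $(1-\frac1n)TP_n\to T$ for every $T\in\bbx$.
\end{proof}

\subsection{Results}
In Section \ref{main} we prove the main result, Theorem \ref{Th1}: if $X^*$ has AP, then every local spectrum of a typical contraction at a non-zero vector contains a component of the spectrum. Corollary \ref{char} then determines exactly on which of these spaces the theorem of \cite{GM} holds. In Section \ref{thin} we strengthen the conclusion of \cite{GM} on the classical spaces: the set of $\mu\in\D$ such that $x\in\Ran(T-\mu)$ is null for any Hausdorff measure fixed in advance, although it may be uncountable. Section \ref{examples} shows that in Theorem \ref{Th1} one can neither replace the component by the whole spectrum nor drop AP. Section \ref{questions} records what we have not proved.

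\subsection{Sources of the method}
The proof of Theorem \ref{Th1} transplants Berg's gradual exchange of weighted shifts \cite{Be} from Hilbert space to an arbitrary Banach space. This is done by combining Dvoretzky's theorem, the extremal argument of Lozanovskii \cite{Lo}, and a square root estimate of Kadec--Snobar type \cite{KS}. A related tool, Zenger's lemma, was used for invariant subspaces by Ambrozie and M\"uller \cite{AM}. The set $\Lambda(T)$ below is a variant of the limiting essential spectrum of a sequence of operators (see \cite{Bo}). Testing a vector against holomorphic eigenvector fields of the adjoint, and coupling an operator to a shift to produce such fields, are ideas taken from \cite{GMM1} and \cite{GM}.

\section{Local spectra and components of the spectrum}\label{main}

In this section we assume that $X^*$ has AP.

\begin{theorem}\label{Th1}
Let $X$ be a Banach space whose dual is separable and has the approximation property. A typical $T\in\bbx$ has the following properties.
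\begin{enumerate}[\rm (1)]
\item $\sigma_e(T)$ is star-shaped, and every other point of $\sigma(T)$ is an eigenvalue, isolated in $\sigma(T)$.
\item For every $x\neq0$, the local spectrum $\sigma_x(T)$ contains a connected component of $\sigma(T)$. More precisely, either it contains one of these isolated eigenvalues, or it is equal to $\sigma_e(T)$.
\end{enumerate}
\end{theorem}

We begin with two consequences. The first is immediate.

\begin{corollary}
A typical $T\in\bbx$ has \emph{SVEP}, and either it has an isolated eigenvalue or $\sigma_x(T)=\sigma(T)$ for all $x\neq0$.
\end{corollary}

\begin{corollary}\label{char}
The following are equivalent.
\begin{enumerate}[\rm (a)]
\item The set $\{T\in\bbx;\ 1\in\sigma(T)\}$ is dense in $\bbx$.
\item A typical $T\in\bbx$ satisfies $\sigma(T)=\cD$.
\item A typical $T\in\bbx$ satisfies $\sigma_x(T)=\cD$ for every $x\neq0$.
\end{enumerate}
\end{corollary}

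\begin{proof}
Clearly (c)$\Rightarrow$(b)$\Rightarrow$(a). Assume (a), and let $\zeta\in\T$. The set of contractions with $\zeta\in\sigma(T)$ is dense, by rotation. It is $G_\delta$, being defined by the condition $\inf_{\|x\|=1}\|(T-\zeta)x\|=0$. Using countably many $\zeta$, we see that a typical $T$ has $\T\subseteq\sigma(T)$. By (1), this gives $\T\subseteq\sigma_e(T)$ and then $\sigma_e(T)=\cD$. Now (2) gives (c).
\end{proof}

Condition (a) is often easy to check. Suppose that $X$ has a shrinking basis $(e_n)$, with basis projections $\pi_n$, such that for $x\in\Ran\pi_n$ the norm $\|x+te_{n+1}\|$ depends only on $n$, $\|x\|$ and $|t|$. For any $T\in\bbx$, the operators $\pi_nT\pi_n+\pi_{n+1}-\pi_n$ are contractions with eigenvalue $1$, and they tend to $T$. This covers $\ell_p$ and $c_0$. In particular, the question of \cite{GM} on local spectra in $c_0$ has a positive answer.

\medskip
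Here is the plan of the proof of Theorem \ref{Th1}. Suppose that the local resolvent equation for $x$ is solvable on a disk $V$ which meets the essential spectrum. We must force a given functional to be small at $x$, and we may assume that this functional is an eigenvector of the adjoint, with eigenvalue $a$. We embed it in a holomorphic family of approximate eigenvectors, whose eigenvalues travel from $a$ to $V$ through $0$. The family is built from ordinary eigenvectors by a perturbation which has rank $O(L)$ and norm $O(1/L)$ in a Hilbertian model. Transferring it to $X$ costs only a factor $\sqrt L$.

\subsection{The limiting essential spectrum}
For $T\in\bbx$, let $\Lambda(T)\subseteq\cD$ be the set of all $\lambda$ for which there are contractions $T_n\to T$ and unit vectors $y_n\in X^*$ with
\[
y_n\xrightarrow{w^*}0\quad\text{and}\quad\|(T_n^*-\lambda)y_n\|\to0 .
\]

\begin{lemma}\label{Lambda}
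\begin{enumerate}[\rm (a)]
\item The set $\{(T,\lambda);\ \lambda\in\Lambda(T)\}$ is closed. Hence, for every closed $V\subseteq\C$, the set $\{T;\ \Lambda(T)\cap V=\emptyset\}$ is open.
\item $\Lambda(T)$ is star-shaped and contains $0$.
\item If $\lambda\notin\Lambda(T)$, then $T-\lambda$ is Fredholm of index $0$. Every point of $\sigma(T)\setminus\Lambda(T)$ is an eigenvalue, isolated in $\sigma(T)$.
\item A typical $T$ satisfies $\Lambda(T)=\sigma_e(T)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $(u_i)$ be dense in $B_X$. Let $\mathcal O_k(\lambda)$ be the open set of contractions $T$ for which some unit vector $y\in X^*$ satisfies $\|(T^*-\lambda)y\|<1/k$ and $|\pss y{u_i}|<1/k$ for $i\le k$. Then $\lambda\in\Lambda(T)$ if and only if $T\in\overline{\mathcal O_k(\lambda)}$ for all $k$. Moreover, $\mathcal O_{2k}(\lambda)\subseteq\mathcal O_k(\mu)$ when $|\lambda-\mu|<1/(2k)$. This proves (a).

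(b) The operators $A_k:=TP_k$ tend to $T$ and belong to every $\mathcal O_j(0)$, so $0\in\Lambda(T)$. Let $(T_n,y_n)$ witness that $\lambda\in\Lambda(T)$. Since $A_k$ has finite rank, there is $n_k\ge k$ with $\|A_k^*y_{n_k}\|<1/k$. For $0\le t\le 1$, the contractions $tT_{n_k}+(1-t)A_k$ then show that $t\lambda\in\Lambda(T)$.

(c) If $\lambda\notin\Lambda(T)$, then $T\notin\mathcal O_k(\lambda)$ for some $k$. So $T^*-\lambda$ is bounded below on a subspace of finite codimension, and is semi-Fredholm. By (b), the open set $\C\setminus\Lambda(T)$ is connected. It meets the resolvent set, so (c) follows from the constancy of the index and the analytic Fredholm theorem.

(d) A typical $T$ lies on the boundary of none of the open sets $\mathcal O_k(\mu)$ with $k\geq1$ and $\mu\in\mathbb Q+i\mathbb Q$. Take such a $T$, and let $\lambda\in\Lambda(T)$. If $\mu\in\mathbb Q+i\mathbb Q$ and $|\lambda-\mu|<1/(4k)$, then $T\in\overline{\mathcal O_{2k}(\mu)}$, so $T\in\mathcal O_{2k}(\mu)\subseteq\mathcal O_k(\lambda)$. Hence $(T^*-\lambda)y_k\to0$ for some $w^*$-null sequence of unit vectors, and $\lambda\in\sigma_e(T)$. The other inclusion is part of (c).
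\end{proof}

The vectors that we have to control are those in
\[
Z(T):=\{x\in B_X;\ \sigma_x(T)\subseteq\Lambda(T)\}.
\]
Eigenvalues outside $\Lambda$ are dealt with by the next lemma.

\begin{lemma}\label{isolated}
Let $B\in\bbx$, and let $B^*y=ay$ with $a\notin\Lambda(B)$. Then $\sup_{x\in Z(T)}|\pss yx|\to0$ as $T\to B$.
\end{lemma}

\begin{proof}
Choose a closed disk $\Delta$ centered at $a$, disjoint from $\Lambda(B)$, whose boundary misses $\sigma(B)$. For $T$ near $B$ we have $\Lambda(T)\cap\Delta=\emptyset$.

We claim that the operators $T^*-\mu$, for $\mu\in\partial\Delta$ and $T$ near $B$, are uniformly bounded below. Otherwise there are $T_n\to B$, $\mu_n\to\mu\in\partial\Delta$ and unit vectors $y_n$ with $(T_n^*-\mu_n)y_n\to0$. Every $w^*$-cluster point of $(y_n)$ lies in $\ker(B^*-\mu)=\{0\}$. So $\mu\in\Lambda(B)$, a contradiction.

Since the index is $0$, there is a constant $C$ with $\|(T-\mu)^{-1}\|\le C$ on $\partial\Delta$ for all $T$ near $B$. For such a $T$, the set $\sigma(T)\cap\Delta$ is finite. If $x\in Z(T)$, the singularities of $f(\mu):=(T-\mu)^{-1}x$ in $\Delta$ are removable, so $\|f(a)\|\le C$. Therefore
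\[
|\pss yx|=|\pss{(T^*-a)y}{f(a)}|\le C\|(T^*-B^*)y\|.\qedhere
\]
\end{proof}

\subsection{Creating eigenvalues}
The letter $\Pi$ always denotes a finite rank projection on $X$, of arbitrary norm. We write $\Pi\le\Pi'$ if $\Pi\Pi'=\Pi'\Pi=\Pi$. Given finitely many vectors and functionals, any $\Pi$ can be enlarged so that they belong to $\Ran\Pi$ and $\Ran\Pi^*$ respectively.

By a \emph{pair} we mean $(A,\Pi)$ with $A=\Pi A\Pi$ and $\|A\|<1$. An \emph{extension} of this pair is a finite rank operator $B$ with $\|B\|<1$ and $B\Pi=\Pi B=A$. It agrees with $A$ on $\Ran\Pi$, and $B^*$ agrees with $A^*$ on $\Ran\Pi^*$. For two pairs, $(A',\Pi')\succeq(A,\Pi)$ means that $\Pi'\ge\Pi$ and that $A'$ is an extension of $(A,\Pi)$. In that case every extension of $(A',\Pi')$ is an extension of $(A,\Pi)$. The definition of \sote\ gives at once:

\begin{fact}\label{nbhd}
Let $A$ have finite rank and $\|A\|<1$, and let $\U$ be a neighborhood of $A$. If $\Pi$ is large enough and $s>0$ is small enough, then $(A,\Pi)$ is a pair, and $\U$ contains every contraction within norm distance $2s$ of an extension of $(A,\Pi)$.
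\end{fact}

\begin{lemma}\label{lift}
Let $(B,\Pi)$ be a pair, let $\lambda\in\Lambda(B)$ and let $0<t<1$. There are a pair $(B+Q,\Pi')\succeq(B,\Pi)$ and a non-zero $z\in\Ran(\Pi'-\Pi)^*$ such that $Q=(\Pi'-\Pi)Q(\Pi'-\Pi)$ and $Q^*z=t\lambda z$.
\end{lemma}

\begin{proof}
Let $(T_n,y_n)$ witness that $\lambda\in\Lambda(B)$. Replacing $T_n$ by $T_nP_{k_n}$ with $k_n$ large, we may assume that $T_n$ has finite rank. Put $R_n:=(I-\Pi)T_n(I-\Pi)$ and $z_n:=(I-\Pi^*)y_n$. Both $T_n\Pi$ and $\Pi T_n$ tend to $B$ in norm, so $\|T_n-B-R_n\|\to0$. Also $\|z_n-y_n\|\to0$. Hence $R_n^*z_n=\lambda z_n+r_n$, where $r_n\in\ker\Pi^*$ and $\|r_n\|\to0$.

For large $n$, choose $x_n\in\ker\Pi$, bounded independently of $n$, with $\pss{z_n}{x_n}=1$. Set $Q:=t(R_n-x_n\otimes r_n)$. Then $Q\Pi=\Pi Q=0$ and $Q^*z_n=t\lambda z_n$. If $n$ is large, then
\[
\|B+Q\|\le(1-t)\|B\|+t+o(1)<1 .
\]
Take $z:=z_n$, and $\Pi'\ge\Pi$ such that $Q=\Pi'Q\Pi'$ and $z\in\Ran\Pi'^*$.
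\end{proof}

By iterating this, we can place eigenvalues along any path which is close to a radial segment in the sense of total variation. For a finite sequence $\omega$, put $\var(\omega):=\max_j|\omega_j|+\sum_j|\omega_{j+1}-\omega_j|$.

\begin{lemma}\label{leg}
Let $(A,\Pi)$ be a pair, let $c\in\cD\setminus\{0\}$ and let $0<\delta\le|c|/4$. Assume that $\dist(c,\Lambda(B))\le\delta$ for every extension $B$ of $(A,\Pi)$. Let $\lambda_j=cr_j+\omega_j$ for $1\le j\le m$, where $(r_j)$ is a monotone sequence in $[0,1]$ and $|\lambda_j|\le2$. Then there are a pair $(A',\Pi')\succeq(A,\Pi)$, an operator $R=(\Pi'-\Pi)R(\Pi'-\Pi)$ and linearly independent $z_1,\dots,z_m\in\Ran(\Pi'-\Pi)^*$ such that
\[
(A'+R)^*z_j=\lambda_jz_j\quad\text{and}\quad\|R\|\le\frac{2\var(\omega)}{|c|}+\frac{16m\delta}{|c|^2}.
\]
\end{lemma}

\begin{proof}
Reversing the order if necessary, assume that $(r_j)$ is non-increasing. Apply Lemma \ref{lift} $m$ times with $t=1-\delta$. We get $\Pi=\Pi_0\le\dots\le\Pi_m=:\Pi'$, operators $Q_j=(\Pi_j-\Pi_{j-1})Q_j(\Pi_j-\Pi_{j-1})$ and non-zero vectors $z_j\in\Ran(\Pi_j-\Pi_{j-1})^*$ such that
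\[
\|A+Q_1+\dots+Q_j\|<1,\qquad Q_j^*z_j=c_jz_j,\qquad|c_j-c|\le2\delta .
\]
In particular, $\|Q_j\|\le2$ and $\|Q_1+\dots+Q_j\|\le2$. The operator $A':=A+\sum r_jQ_j$ is a convex combination of the operators $A+Q_1+\dots+Q_j$, $0\le j\le m$, so $\|A'\|<1$. Put
\[
R:=\sum_j\Bigl(\frac{\lambda_j}{c_j}-r_j\Bigr)Q_j=\frac1c\sum_j\omega_jQ_j+\sum_j\lambda_j\Bigl(\frac1{c_j}-\frac1c\Bigr)Q_j .
\]
Then $(A'+R)^*z_j=\lambda_jz_j$. The bound on $\|R\|$ follows from summation by parts in the first sum, and from $|1/c_j-1/c|\le4\delta/|c|^2$ in the second.
\end{proof}

\subsection{Berg's exchange in an arbitrary Banach space}
A \emph{lattice norm} on $\C^J$ is a norm which is monotone in the moduli of the coordinates. A finite family $(z_j)_{j\in J}$ is \emph{$2$-unconditional} if there is a lattice norm $\nu$ with $\nu(c)\le\|\sum c_jz_j\|\le2\nu(c)$ for all $c\in\C^J$. The next lemma is a standard use of concentration.

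\begin{lemma}\label{unc}
For every $k$ there is $m_0$ with the following property. If $G_1,\dots,G_k$ are $m_0$-dimensional subspaces of a complex Banach space, one can choose $z_j\in G_j$ so that $(z_j)_{j\le k}$ is $2$-unconditional.
\end{lemma}

\begin{proof}
By Dvoretzky's theorem \cite{MS}, we may pass to subspaces of any prescribed dimension $q$ carrying Euclidean norms with $\|z\|\le|z|\le2\|z\|$. Let the $z_j$ be independent and uniformly distributed on the Euclidean unit spheres. Then $\nu_0(c):=\E\|\sum c_jz_j\|$ is a lattice norm, and $\nu_0(c)\ge\frac12\|c\|_\infty$.

If $\|c\|_\infty=1$, the Poincar\'e inequality on a product of spheres shows that $\|\sum c_jz_j\|$ has variance $O(k/q)$. Both this norm and $\nu_0$ are $k$-Lipschitz functions of $c\in\ell_\infty^k$. Apply Chebyshev's inequality on a finite net. For large $q$, we find a choice of $(z_j)$ for which the two differ by at most $1/6$ on the whole unit sphere of $\ell_\infty^k$. Take $\nu:=\frac23\nu_0$.
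\end{proof}

The following lemma provides the square root gain.

\begin{lemma}\label{block}
Let $(z_j)_{j\in J}\subseteq X^*$ be $2$-unconditional, where $J$ is partitioned into $k$ sets $J_1,\dots,J_k$ with $m$ elements each. There are $\tau_j>0$ such that the map $\iota:\C^J\to X^*$, $\iota(f):=\sum f_j\tau_jz_j$, has the following properties.
\begin{enumerate}[\rm (i)]
\item $\|\iota(f)\|\le2\bigl(\sum_i\max_{j\in J_i}|f_j|^2\bigr)^{1/2}$.
\item For every $\theta\in\C^J$ there is a $w^*$-continuous operator $v_\theta:X^*\to\ell_2^k$ such that $\|v_\theta\|\le2\sqrt k\,\|\theta\|_\infty$ and
\[
v_\theta(\iota(f))=\Bigl(\frac1m\sum_{j\in J_i}\theta_jf_j\Bigr)_{i\le k}\quad\text{for all }f\in\C^J.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Products in $\C^J$ are taken coordinatewise. Consider the lattice norm
\[
\nu'(c):=\sup_{\|\alpha\|_2\le1}\nu\Bigl(\sum_i\alpha_i1_{J_i}c\Bigr).
\]
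Let $\tau$, with positive coordinates, maximize $\prod|c_j|$ on the unit ball of $\nu'$. Then (i) holds. Differentiating the product along segments issued from $\tau$, we see that the functional $\ell(c):=\frac1{km}\sum_jc_j/\tau_j$ is in the dual unit ball of $\nu'$. By the bipolar theorem,
\[
\ell(c)=\E\sum_i\alpha_i\,\psi(1_{J_i}c)
\]
for some random pair $(\alpha,\psi)$ taking finitely many values, where $\|\alpha\|_2\le1$ and $\psi$ is in the dual unit ball of $\nu$.

We have $\sum_i|\psi(1_{J_i}\tau)|^2\le1$ and $\ell(\tau)=1$. So equality holds almost surely in the Cauchy--Schwarz inequality, and $\psi(1_{J_i}\tau)=\overline{\alpha_i}$. Consequently
\[
\E|\alpha_i|^2=\ell(1_{J_i}\tau)=1/k .
\]
Now let $\|\theta\|_\infty\le1$ and $c:=f\tau$. The $i$-th average in (ii) equals $k\,\ell(1_{J_i}\theta c)=k\,\E\,\alpha_i\psi(1_{J_i}\theta c)$. If the $\varepsilon_i$ are random signs, independent of each other and of $(\alpha,\psi)$, it follows that
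\begin{equation}\label{summing}
\sum_i\Bigl|\frac1m\sum_{j\in J_i}\theta_jf_j\Bigr|^2\le k\,\E\sum_i|\psi(1_{J_i}\theta c)|^2=k\,\E\Bigl|\psi\Bigl(\sum_i\varepsilon_i1_{J_i}\theta c\Bigr)\Bigr|^2 .
\end{equation}
The quantity inside the last modulus is a linear function of $\iota(f)$, bounded by $\nu(c)\le\|\iota(f)\|$. Since $\Ran\iota$ is finite-dimensional, it can be written as $\pss{\iota(f)}{\mathbf x}$, for a random vector $\mathbf x\in2B_X$ taking finitely many values.

The map $y\mapsto\pss y{\mathbf x}$ from $X^*$ to $L^2$ is $w^*$-continuous and has norm at most $2$. By \eqref{summing}, the vector of averages is the image of $\pss{\iota(f)}{\mathbf x}$ under an operator of norm at most $\sqrt k$ defined on a subspace of $L^2$. Extend this operator to $L^2$ by orthogonal projection, and let $v_\theta$ be the composition.
\end{proof}

\begin{proposition}\label{berg}
Given $d\geq1$ and $\gamma>0$, there is a constant $C$ with the following property. Let $\phi(w)=\sum_{|k|\le d}\phi_kw^k$ with $\sum|\phi_k|\le\gamma$. Let $L\ge d$ be an integer, let $\rho:=e^{1/L}$, and let $n\ge6L$ be a multiple of $2L$. Let $S$ be an operator on $X$ such that $S^*$ has a $2$-unconditional family of eigenvectors $z_{\zeta,\pm}$, indexed by the $n$-th roots of unity $\zeta$ and a sign, with
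\[
S^*z_{\zeta,\pm}=\phi(\rho^{\pm1}\zeta)z_{\zeta,\pm}.
\]
Then there are a finite rank operator $K$, a vector $x_0\in X$ and a holomorphic map $E$ from $\C\setminus\{0\}$ into the span of the $z_{\zeta,\pm}$ such that:
\begin{enumerate}[\rm (i)]
\item $\|K\|\le CL^{-1/2}$, $\|x_0\|\le C$ and $\pss{E(w)}{x_0}=1$ for all $w$;
\item $\|E(w)\|\le CL^{3/2}$ on the annulus $\mathbb A_L:=\{\rho^{-1/2}<|w|<\rho^{1/2}\}$;
\item $\|((S+K)^*-\phi(w))E(w)\|\le CL^{1/2}e^{-n/(2L)}$ for $w\in\T$.
\end{enumerate}
\end{proposition}

\begin{proof}
The letter $C$ stands for constants depending only on $d$ and $\gamma$.

\smallskip
\emph{Step 1: the model.} Let $H:=\ell_2(\Z/n\Z;\C^2)$, with indices represented by $-n/2\le t<n/2$. Write $h_t=(h_t^+,h_t^-)$ and $\|h\|_1:=\sum_t|h_t|$. Let $D:=\operatorname{diag}(\rho,\rho^{-1})$, and let $U$ be the rotation matrix of angle $\pi/(2L)$. Define $N$ and $W$ on $H$ by
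\[
(Nh)_{t+1}:=Dh_t,\qquad(Wh)_{t+1}:=\begin{cases}Uh_t&\text{if }0\le t<L,\\ Dh_t&\text{otherwise.}\end{cases}
\]
The operators $N^{\pm1}$ and $W^{\pm1}$ have norm at most $\rho$, both on $H$ and for $\|\cdot\|_1$. Also $\|W-N\|\le C/L$.

Let $\Theta$ be the coordinate projection onto $|t|\le2L$. For $|k|\le d$, the difference $W^k-N^k$ is a sum of $|k|$ terms $\pm W^i(W-N)N^j$ with $|i|,|j|\le d\le L$. Hence $Y:=\phi(W)-\phi(N)$ satisfies
\begin{equation}\label{Y}
Y=\Theta Y\Theta,\qquad\|Y\|\le C/L .
\end{equation}
Put $\xi_t:=\rho^t(1,0)$ for $t\le0$, $\xi_t:=U^t(1,0)$ for $0\le t\le L$, and $\xi_t:=\rho^{L-t}(0,1)$ for $t\ge L$. Then $|\xi_t|\le e^{1-|t|/L}$. Define $h(w)\in H$ by $h(w)_t:=w^{-t}\xi_t$. We have $\|h(w)\|_1\le CL$ on $\mathbb A_L$.

The vector $(W-w)h(w)$ vanishes except at $t=-n/2$. For $w\in\T$, its norm is at most $Ce^{-n/(2L)}$. Since $(\phi(z)-\phi(w))/(z-w)$ is a Laurent polynomial in $z$ of degree at most $d$ with coefficients bounded by $C$, we obtain
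\begin{equation}\label{error}
\|(\phi(W)-\phi(w))h(w)\|_1\le Ce^{-n/(2L)}\qquad(w\in\T).
\end{equation}

\emph{Step 2: transference.} Write each $n$-th root of unity as $\zeta=e^{i(2\pi l+\theta_\zeta)/L}$, with $0\le l<L$ an integer and $0\le\theta_\zeta<2\pi$. The value of $l$ and the sign partition the indices $(\zeta,\pm)$ into $2L$ blocks of size $m=n/L$. Apply Lemma \ref{block} to this partition, and define $u:H\to X^*$ by
\[
u(h):=\iota(\widehat h),\qquad\widehat h(\zeta,\pm):=\sum_th_t^\pm\zeta^t .
\]
Then $S^*u=u\,\phi(N)$. By Lemma \ref{block}(i), $\|uh\|\le C\sqrt L\,\|h\|_1$.

Let $\Phi$ be the matrix $(e^{2\pi ilt/L})_{0\le l<L,\,|t|\le2L}$, and let $\Sigma:=\operatorname{diag}(t/L)_{|t|\le2L}$. Then $\|\Phi\|\le\sqrt{5L}$ and $\|\Sigma\|\le2$. Both matrices act separately on the $+$ and $-$ components. If $h=\Theta h$ and $\zeta$ is in the $l$-th block, expanding $e^{it\theta_\zeta/L}$ gives
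\[
\widehat h(\zeta,\pm)=\sum_{q\ge0}\frac{(i\theta_\zeta)^q}{q!}\,(\Phi\Sigma^qh^\pm)_l .
\]
By Lemma \ref{block}(i), applied term by term,
\begin{equation}\label{u}
\|u\Theta\|\le2e^{4\pi}\sqrt{5L}.
\end{equation}
Next, let $v_q$ be the operator of Lemma \ref{block}(ii) for the multiplier $(-i\theta_\zeta)^q$, and put
\[
v:=\frac1L\sum_{q\ge0}\frac1{q!}\,\Sigma^q\Phi^*v_q\ :\ X^*\longrightarrow\Theta H,
\]
where $\Phi^*$ is the conjugate transpose of $\Phi$. The series converges in norm, so $v$ is $w^*$-continuous. Expanding $e^{-it\theta_\zeta/L}$ in the inversion formula $h_t^\pm=\frac1{Lm}\sum_\zeta\widehat h(\zeta,\pm)\zeta^{-t}$, valid for all $h\in H$, we get
\begin{equation}\label{v}
vu=\Theta,\qquad\|v\|\le\frac1L\,e^{4\pi}\sqrt{5L}\cdot2\sqrt{2L}\le C .
\end{equation}

\emph{Step 3.} The operator $uYv$ is the adjoint of a finite rank operator $K$ on $X$. By \eqref{Y}, \eqref{u} and \eqref{v}, we have $\|K\|\le CL^{-1/2}$ and
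\[
(S+K)^*u=u\,\phi(N)+uY\Theta=u\,\phi(W).
\]
Put $E(w):=uh(w)$, and define $x_0\in X$ by $\pss y{x_0}=(vy)_0^+$. Then $\|x_0\|\le C$ and $\pss{E(w)}{x_0}=h(w)_0^+=1$. Finally, (ii) and (iii) follow from the estimates of Step 1 and from $\|uh\|\le C\sqrt L\|h\|_1$.
\end{proof}

\subsection{Proof of the theorem}
Fix an integer $M\geq 1$ and a closed disk $V$ of radius $r_0$ with $0\notin V$. Let $V'$ be the concentric closed disk of radius $2r_0$, and put
\[
Z_{V,M}(T):=\{x\in Z(T);\ x\in(T-\mu)(MB_X)\text{ for all }\mu\in V'\}.
\]

\begin{proposition}\label{key}
Let $\U\subseteq\bbx$ be open, with $\Lambda(T)\cap V\neq\emptyset$ for all $T\in\U$. Let $A\in\U$ have finite rank and $\|A\|<1$. Let $F\subseteq X^*$ be finite-dimensional, let $y\in F$ be an eigenvector of $A^*$ with eigenvalue $a\neq0$, and let $\varepsilon>0$. Then there are a finite rank $A'$ with $\|A'\|<1$ and an open set $\U'$ with $A'\in\U'\subseteq\U$ such that:
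\begin{enumerate}[\rm (i)]
\item on $F$, the operator $A'^*$ is a positive multiple of $A^*$;
\item $|\pss yx|\le\varepsilon$ for all $T\in\U'$ and all $x\in Z_{V,M}(T)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose $\Pi$ and $s\le\min(1,r_0/2)$ as in Fact \ref{nbhd}, with $F\subseteq\Ran\Pi^*$. If some extension $B$ of $(A,\Pi)$ satisfies $a\notin\Lambda(B)$, take $A':=B$ and use Lemma \ref{isolated}. So we assume from now on that $a\in\Lambda(B)$ for every extension $B$.

\smallskip
\emph{Step 1: the parameters.} Put $\kappa:=\min(|a|,\dist(0,V))$ and $\eta:=\kappa s/100$. For a $C^1$ function on $\T$, let $\|f\|_{BV}$ be the sum of its supremum norm and its total variation. Let $\chi_0(e^{i\theta}):=\max(\cos\theta,0)^2$. Choose a Laurent polynomial $\chi=\sum_{|k|\le d}\chi^{(k)}w^k$ such that
\[
\chi(1)=1,\qquad\chi(-1)=0,\qquad\|\chi-\chi_0\|_{BV}<\eta .
\]
For $b\in\cD$, put $\phi_b(w):=a\chi(w)+b\chi(-w)$, so that $\phi_b(1)=a$ and $\phi_b(-1)=b$. Let $C$ be given by Proposition \ref{berg} for $d$ and $\gamma:=2\sum|\chi^{(k)}|$. We make the following choices in order. None of them depends on $b$.
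\begin{itemize}
\item A closed arc $\Gamma\subseteq\T$ around $-1$ on which $|\phi_b-b|\le r_0/2$ for all $b\in\cD$.
\item An integer $L\ge d$ such that, with $\rho=e^{1/L}$,
\[
\|\chi(\rho^{\pm1}\,\cdot\,)-\chi_0\|_{BV}<\eta,\qquad C\|I-\Pi\|\,(L^{-1/2}+L^{-1}\|y\|)\le s/2 .
\]
\item A number $\varepsilon'>0$ such that $|f(1)|\le\varepsilon$ whenever $f$ is holomorphic on $\mathbb A_L$, bounded there by $C_1:=\|y\|+(2\gamma+1)CL^{5/2}$, and bounded by $M\varepsilon'$ on $\Gamma$. It exists by Montel's theorem and the identity principle.
\item A multiple $n\ge6L$ of $2L$ such that $(\gamma+1)CL^{3/2}e^{-n/(2L)}<\varepsilon'$.
\item The integer $m_0$ of Lemma \ref{unc} for $k=2n$.
\item A number $0<\delta\le\kappa/4$ such that $32nm_0\delta/\kappa^2\le s/10$.
\end{itemize}

\emph{Step 2: the choice of $b$.} Cover $V\cap\cD$ by finitely many closed disks $V_i$ of radius $\delta$ with centers in $V\cap\cD$. We claim that there are an index $i$ and a pair $(A_0,\Pi_0)\succeq(A,\Pi)$ all of whose extensions $B$ satisfy $\Lambda(B)\cap V_i\neq\emptyset$.

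Suppose not. Then some extension $B_1$ of $(A,\Pi)$ has $\Lambda(B_1)\cap V_1=\emptyset$. By Lemma \ref{Lambda}(a) and Fact \ref{nbhd}, the same holds for all extensions of some pair $(B_1,\Pi_1)\succeq(A,\Pi)$. Repeat this with $V_2,V_3,\dots$ We end with an extension $B$ of $(A,\Pi)$ such that $\Lambda(B)\cap V=\emptyset$. This is impossible, since $B\in\U$.

Let $b$ be the center of the disk $V_i$ given by the claim, and put $\phi:=\phi_b$. The assumption of Lemma \ref{leg} now holds, for both $c=a$ and $c=b$, at every pair $\succeq(A_0,\Pi_0)$.

\smallskip
\emph{Step 3: the eigenvectors.} We have
\[
\phi(\rho^{\pm1}\zeta)=a\chi_0(\zeta)+b\chi_0(-\zeta)+\omega^\pm(\zeta),\qquad\|\omega^\pm\|_{BV}<2\eta .
\]
Split $\T$ into four half-open arcs at the points $\pm1,\pm i$. On each arc, one of the functions $\chi_0(\zeta)$, $\chi_0(-\zeta)$ vanishes and the other is monotone. For each arc and each sign, list the numbers $\phi(\rho^{\pm1}\zeta)$, $\zeta^n=1$, in the order of the arc, repeating each one $m_0$ times. These eight lists have the form required in Lemma \ref{leg}, and their total length is $2nm_0$.

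Apply the lemma to them one after another, starting from $(A_0,\Pi_0)$. Let $B$ be the operator of the last pair, and let $R$ be the sum of the eight perturbations. Then $B$ is an extension of $(A,\Pi)$, $\Pi R=0$, and
\[
\|R\|\le\frac{32\eta}\kappa+\frac{32nm_0\delta}{\kappa^2}\le\frac s2 .
\]
Put $S:=B+R$. The eight steps take place in mutually annihilating projections, so each eigenvector constructed is an eigenvector of $S^*$ with the same eigenvalue. Thus, for each $(\zeta,\pm)$, there is an $m_0$-dimensional subspace of $\ker\Pi^*$ on which $S^*$ is multiplication by $\phi(\rho^{\pm1}\zeta)$. Lemma \ref{unc} and Proposition \ref{berg} now give $K$, $x_0$ and $E$, with $E$ taking values in $\ker\Pi^*$.

\smallskip
\emph{Step 4: coupling with $y$.} Define
\[
T_1:=S+(I-\Pi)\bigl(K+L^{-1}x_0\otimes y\bigr),\qquad A':=\frac{T_1}{1+s}.
\]
Then $\|T_1-B\|\le s$, so $\|A'\|<1$ and $\|A'-B\|\le2s$. Hence $A'\in\U$. Since $\Pi T_1=A$, we have $T_1^*=A^*$ on $\Ran\Pi^*$. This gives (i), and also $T_1^*y=ay$.

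Moreover, $T_1^*E(w)=(S+K)^*E(w)+L^{-1}y$. So the holomorphic function
\[
g(w):=y+L(\phi(w)-a)E(w)
\]
satisfies $g(1)=y$ and
\[
(T_1^*-\phi(w))g(w)=L(\phi(w)-a)\bigl((S+K)^*-\phi(w)\bigr)E(w).
\]
Put $\mu(w):=\phi(w)/(1+s)$. By Proposition \ref{berg} and Step 1, we have $\|g\|\le C_1$ on $\mathbb A_L$, and $A'$ belongs to
\[
\U':=\Bigl\{T\in\U;\ \max_{w\in\Gamma}\|(T^*-\mu(w))g(w)\|<\varepsilon'\Bigr\}.
\]
This set is open, because $g(\Gamma)$ is compact.

For $w\in\Gamma$ we have $|\mu(w)-b|\le r_0/2+s\le r_0$, so $\mu(w)\in V'$. Hence, if $T\in\U'$ and $x\in Z_{V,M}(T)$, the function $f(w):=\pss{g(w)}x$ is bounded by $M\varepsilon'$ on $\Gamma$. It is bounded by $C_1$ on $\mathbb A_L$. Therefore $|\pss yx|=|f(1)|\le\varepsilon$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th1}]
Part (1) follows from Lemma \ref{Lambda}. By the same lemma, (2) will follow if we show that
\[
\mathcal E:=\{T\in\bbx;\ \sigma_x(T)\subsetneq\Lambda(T)\text{ for some }x\neq0\}
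\]
is meager.

Let $T\in\mathcal E$, and let $x$ be a corresponding unit vector. If we had $\Lambda(T)=\{0\}$, then $\sigma(T)$ would be countable and $\sigma_x(T)$ would be empty, which is impossible. So the star-shaped set $\Lambda(T)$ has no isolated point, and $\Lambda(T)\setminus\sigma_x(T)$ contains some $\lambda\neq0$. Hence $x\in Z_{V,M}(T)$ for some integer $M$ and some small closed disk $V\ni\lambda$, with rational center and radius, not containing $0$. Thus $\mathcal E$ is covered by countably many sets of the form
\[
\mathcal E_{V,M,x^*}:=\{T;\ \Lambda(T)\cap V\neq\emptyset\text{ and }|\pss{x^*}x|\ge1\text{ for some }x\in Z_{V,M}(T)\},
\]
where $x^*$ runs through a countable dense subset of $X^*$. We show that each of them is nowhere dense.

Suppose that $\mathcal E_{V,M,x^*}$ is dense in a non-empty open set $\U$. By Lemma \ref{Lambda}(a), $\Lambda(T)$ meets $V$ for all $T\in\U$. By Fact \ref{ap}, there is a pair $(A,\Pi)$ with $A\in\U$ and $x^*\in F:=\Ran\Pi^*$. After a small perturbation, we may assume that $A^*$ is diagonalizable and invertible on $F$. So $x^*=y_1+\dots+y_k$, where the $y_l\in F$ are eigenvectors of $A^*$ with non-zero eigenvalues.

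Apply Proposition \ref{key} successively to $y_1,\dots,y_k$ with $\varepsilon=1/(2k)$, each time starting from the operator and the open set just obtained. This is possible by (i). We obtain a non-empty open set $\U'\subseteq\U$ such that $|\pss{x^*}x|\le1/2$ for all $T\in\U'$ and $x\in Z_{V,M}(T)$. So $\U'$ misses $\mathcal E_{V,M,x^*}$, a contradiction.
\end{proof}

\section{The ranges of the operators $T-\mu$}\label{thin}

For an operator $T$ and a vector $x$, put
\[
\mathcal R_x(T):=\{\mu\in\D;\ x\in\Ran(T-\mu)\}.
\]
This set contains $\D\setminus\sigma_x(T)$. The proof in \cite{GM} shows that, for a typical contraction on $\ell_p$ and all $x\neq0$, it has dense complement in $\D$. In fact it is far smaller. By a \emph{gauge} we mean an increasing function $h:(0,\infty)\to(0,\infty)$ tending to $0$ at $0$.

\begin{theorem}\label{Th2}
Let $X$ be the $\ell_p$-sum, $1<p<\infty$, or the $c_0$-sum of an infinite sequence of non-zero Banach spaces with separable duals. Let $h$ be any gauge. A typical $T\in\bbx$ is such that $\mathcal R_x(T)$ has Hausdorff $h$-measure zero for every $x\neq0$.
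\end{theorem}

The theorem applies to $\ell_p$, $c_0$ and $L_p[0,1]$, and it does not require AP. With $h(t)=1/\log(1/t)$ near $0$, it shows that all the sets $\mathcal R_x(T)$, $x\neq0$, have Hausdorff dimension $0$ and logarithmic capacity $0$. In particular, $\sigma_x(T)=\cD$ for all $x\neq0$.

\begin{proof}
Let $\pi_k$ be the projection onto the first $k$ summands, so that $\pi_k\to I$ for \sote. Call a set \emph{$\varepsilon$-small} if it is covered by finitely many disks whose diameters $d_i$ satisfy $\sum h(d_i)<\varepsilon$. Fix $\varepsilon>0$, $M\geq1$, $0<r<1$ and a functional $x^*$ supported on finitely many summands. Countably many choices of these data suffice. So it is enough to find, in any non-empty open set $\U$, a non-empty open set $\U'$ such that
\begin{equation}\label{small}
\{\mu;\ |\mu|\le r,\ x\in(T-\mu)(MB_X)\}\quad\text{is $\varepsilon$-small}
\end{equation}
whenever $T\in\U'$, $x\in B_X$ and $|\pss{x^*}x|\ge1$.

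Choose $k$ and $A=\pi_kA\pi_k$ with $\|A\|<1$ such that $\pi_k^*x^*=x^*$, and such that $A+S\in\U$ for every contraction $S=(I-\pi_k)S(I-\pi_k)$. Let $\max(r,\|A\|)<\theta<1$. Take unit vectors $e_j,f_j$, $j\ge0$, in pairwise distinct summands beyond the first $k$. Let $e_j^*,f_j^*$ be norming functionals supported on the same summands. Put
\[
S:=\theta\sum_{j\geq0}(e_{j+1}\otimes e_j^*+f_{j+1}\otimes f_j^*),\qquad T_1:=A+S+\delta\,e_0\otimes x^*,
\]
where $\delta>0$ is so small that $T_1\in\U$ and $\|T_1\|<1$. For $\|A\|<|\mu|<\theta$, the vector
\[
g_1(\mu):=\sum_j(\mu/\theta)^je_j^*+\delta(\mu-A^*)^{-1}x^*
\]
satisfies $T_1^*g_1(\mu)=\mu g_1(\mu)$. The integral of $g_1$ over a circle about $0$ in this annulus is $2\pi i\delta x^*$. A Riemann sum gives $y=\sum_ly_l$ with $\|x^*-y\|\le1/2$, where $T_1^*y_l=a_ly_l$, $\pss{y_l}{f_0}=0$, and the $a_l$ are distinct with $|a_l|<\theta$.

Choose $\delta'>0$ such that $T_2:=T_1+\delta'f_0\otimes y\in\U$. With $q(\mu):=\prod_l(\mu-a_l)$, the function
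\[
g(\mu):=q(\mu)\Bigl(\sum_j(\mu/\theta)^jf_j^*+\delta'\sum_l\frac{y_l}{\mu-a_l}\Bigr)
\]
is holomorphic on $\theta\D$. It satisfies $T_2^*g(\mu)=\mu g(\mu)$ and $g(a_l)=\delta'q'(a_l)y_l$.

Consider the functions $\varphi_x:=\pss{g(\cdot)}x$, where $x\in B_X$ and $|\pss{x^*}x|\ge1$. They form a normal family on $\theta\D$, and
\[
\Bigl|\sum_l\frac{\varphi_x(a_l)}{\delta'q'(a_l)}\Bigr|=|\pss yx|\ge\frac12 .
\]
So the closure of this family is a compact set of non-zero holomorphic functions. Each member of it has finitely many zeros in $r\cD$. Hence it is bounded away from $0$ on $r\cD$ outside an $\varepsilon$-small open set, and so are all nearby functions, uniformly. By compactness, there is $\gamma>0$ such that $\{\mu\in r\cD;\ |\varphi_x(\mu)|\le\gamma\}$ is $\varepsilon$-small for all these $x$.

Let $\U'$ be the open set of $T\in\U$ with $\max_{|\mu|\le r}\|(T^*-\mu)g(\mu)\|<\gamma/M$. It contains $T_2$. If $T\in\U'$, $|\mu|\le r$ and $x\in(T-\mu)(MB_X)$, then $|\varphi_x(\mu)|\le\gamma$. This proves \eqref{small}.
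\end{proof}

Theorem \ref{Th2} is sharp in the following sense. For a typical contraction on $\ell_p$, every $T-\mu$ has dense range \cite[Corollary 3.2]{GM}, so the next proposition applies. Every Cantor set has positive measure for some gauge. Hence the sets $\mathcal R_x(T)$ are not all countable, and no typical $T$ works for all gauges at once.

\begin{proposition}
If $T-\mu$ has dense range for every $\mu\in\D$, then $\mathcal R_x(T)$ contains a Cantor set for some $x\neq0$.
\end{proposition}

\begin{proof}
For each $n\geq0$ we choose distinct points $\mu_\sigma\in\D$, $\sigma\in\{0,1\}^n$, and a vector $u_n$. We put
\[
p_n(z):=\prod_{\sigma\in\{0,1\}^n}(z-\mu_\sigma),\qquad x_n:=p_n(T)u_n,\qquad w_\sigma:=\Bigl(\frac{p_n}{z-\mu_\sigma}\Bigr)(T)u_n,
\]
so that $(T-\mu_\sigma)w_\sigma=x_n$. Start with $\mu_\emptyset=0$ and $\|x_0\|=1$.

Given stage $n$, choose $u_{n+1}$ with $p_n(T)u_{n+1}$ very close to $u_n$. Then choose distinct points $\mu_{\sigma0},\mu_{\sigma1}$ very close to $\mu_\sigma$, so that $p_{n+1}$ is very close to $p_n^2$. In this way $x_{n+1}$ and $w_{\sigma i}$ are as close as we wish to $x_n$ and $w_\sigma$. With fast enough approximation, $x_n\to x\neq0$, and the points $\mu_\sigma$ converge along the branches of the tree to the points of a Cantor set in $\D$. Along each branch $w_\sigma$ converges, and its limit solves $(T-\mu)w=x$ at the corresponding point $\mu$.
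\end{proof}

\section{Two counterexamples}\label{examples}

We first show that Theorem \ref{Th1} cannot be improved to $\sigma_x(T)=\sigma(T)$, even on a space isomorphic to $\ell_2$.

\begin{example}
Let $X:=\C\oplus\C\oplus\ell_2$ with the norm $\|(s,t,h)\|:=|s|+\max(|t|,\|h\|)$. Consider the contractive rank one projection $A(s,t,h):=(s+t,0,0)$. Let $T_n\to A$ in $\bbx$, and let $h_n\in\ell_2$ be unit vectors. Write $T_n(0,0,h_n)=(s_n,t_n,k_n)$. Convergence of the adjoints gives $s_n,t_n\to0$. Since $T_n(0,1,h_n)=(1,0,k_n)+o(1)$ has norm at most $1$, we get $k_n\to0$. Hence $\|T_n-A\|\to0$.

So every contraction in some neighborhood of $A$ has a simple eigenvalue near $1$, and the rest of its spectrum near $0$. Each of the two spectral subspaces contains non-zero vectors whose local spectrum is smaller than the spectrum.
\end{example}

The approximation property cannot be removed either.

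\begin{theorem}\label{Th3}
There are a separable reflexive space $X$ and a non-empty open set $\U\subseteq\bbx$ such that every $T\in\U$ has a non-zero vector with empty local spectrum.
\end{theorem}

We use the following output of Davie's construction \cite{Da} of a subspace $Y$ of complex $\ell_p$, $2<p<\infty$, without AP. There is a biorthogonal system $(x_i,\psi_i)$ in $Y\times Y^*$, indexed by a disjoint union of finite sets $I_n$, such that $(x_i)$ and $(\psi_i)$ are weakly null and the functionals
\[
\beta_n(S):=\frac1{|I_n|}\sum_{i\in I_n}\pss{\psi_i}{Sx_i}
\]
converge in the norm of $\mathcal B(Y)^*$. In Davie's notation, the system consists of the vectors $2^{-n/p}e_j^n$ and the functionals $2^{n/p}\alpha_j^n$, $1\le j\le2^n$. They are bounded, their supports tend to infinity, and $\|\beta_{n+1}-\beta_n\|=O(n^{1/2}2^{n/p-n/2})$. The limit $\beta$ of $(\beta_n)$ satisfies $\beta(I)=1$, and it is continuous on bounded sets for pointwise convergence.

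\begin{proof}[Proof of Theorem \ref{Th3}]
Let $X:=Y\oplus Y\oplus\ell_2$, for the moment with the $\ell_2$-sum norm $\|\cdot\|$. Define $B(y,y',h):=(0,y,B_0h)$, where $B_0$ is the backward shift. Then $\|B\|=1$, and $B-\frac12$ is surjective and Fredholm of index $1$. These last two properties persist under small norm perturbations, and they exclude SVEP. So it is enough to find an equivalent norm for which $B$ is a contraction, and for which \sote-convergence of contractions to $B$ implies norm convergence.

Let $C_0$ be a bound for all $\|x_i\|$ and $\|\psi_i\|$. Choose $\varepsilon>0$ with $2C_0\varepsilon+\varepsilon^2\le1/3$. Let $(u_n,u_n^*)$ be a dense sequence in $\varepsilon B_X\times\varepsilon B_{X^*}$ in which each term occurs infinitely often. For $i\in I_n$, put
\[
p_i:=(x_i,0,0)+u_n,\qquad f_i:=(0,\psi_i,0)+u_n^*,\qquad c_i:=\pss{f_i}{Bp_i}.
\]
Then $|c_i|\ge2/3$, and $|\pss{f_i}{B^kp_j}|\le1/3$ for all $k\geq0$ unless $i=j$ and $k=1$. The formula
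\[
|x|:=\max\Bigl(\frac{\|x\|}{C_0+1},\ \sup_{i,\ k\ge0}\frac{|\pss{f_i}{B^kx}|}{|c_i|}\Bigr)
\]
defines an equivalent norm, for which $B$ is a contraction and $|p_j|\le1$ for all $j$.

Let $T$ be a contraction for $|\cdot|$. Let $T_{21}$ be its entry from the first copy of $Y$ to the second, and put $\varphi:=\beta(T_{21})$. We have $|\pss{f_i}{Tp_i}|\le|c_i|$ for all $i$. Average this over $i\in I_n$, and let $n\to\infty$ along indices for which $(u_n,u_n^*)$ has a fixed value $(u,u^*)$. The cross terms tend to $0$, because $(x_i)$ and $(\psi_i)$ are weakly null. We obtain
\[
|\varphi+\pss{u^*}{Tu}|\le|1+\pss{u^*}{Bu}|.
\]
By density, this holds whenever $\|u\|,\|u^*\|\le\varepsilon$. Replacing $u$ by $zu$, we see that
\[
z\longmapsto\frac{\varphi+z\pss{u^*}{Tu}}{1+z\pss{u^*}{Bu}}
\]
maps $\D$ into $\cD$. By the Schwarz--Pick lemma, its derivative at $0$, which is $\pss{u^*}{(T-\varphi B)u}$, has modulus at most $1-|\varphi|^2$. Therefore
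\[
\varepsilon^2\|T-\varphi B\|\le1-|\varphi|^2 .
\]
If $T\to B$ among contractions, then $\varphi\to\beta(I)=1$, and so $\|T-B\|\to0$.
\end{proof}

\section{Comments and questions}\label{questions}

When $X$ is reflexive, $T\mapsto T^*$ is a homeomorphism of $\bbx$ onto $\mathcal B_1(X^*)$, so Theorems \ref{Th1} and \ref{Th2} also hold for the adjoint of a typical contraction. The second half of \cite[Question 6.1]{GM}, on orbits in $c_0$, is not considered here.

We have not proved the conclusion of Theorem \ref{Th2} on all the spaces of Corollary \ref{char}. Proposition \ref{berg} controls only a thin neighborhood of a curve, and the small norm of the perturbation depends on this thinness.

\begin{question}
Suppose that $X^*$ has AP and that the conditions of Corollary \ref{char} hold. Is a typical $T\in\bbx$ such that $\mathcal R_x(T)$ has Hausdorff dimension $0$ for all $x\neq0$?
\end{question}

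Theorem \ref{Th3} shows that Theorem \ref{Th1} needs an approximation hypothesis, but it does not decide the same point for Corollary \ref{char}.

\begin{question}
Are the three conditions of Corollary \ref{char} equivalent on every Banach space with separable dual?
\end{question}

\end{document}
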